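\documentclass[12pt,leqno]{amsart}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,mathrsfs,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{pdef}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bitimes}{{\boxtimes\boxtimes}}
\newcommand{\bitimet}{\mathbin{\boxtimes\boxtimes}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\hm}{\mathrm{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bs}{{\boldsymbol s}}
\newcommand{\bt}{{\boldsymbol t}}
\newcommand{\bp}{{\boldsymbol p}}
\newcommand{\ba}{{\boldsymbol a}}
\newcommand{\bb}{{\boldsymbol b}}
\newcommand{\bu}{{\boldsymbol u}}
\newcommand{\bv}{{\boldsymbol v}}
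\newcommand{\bw}{{\boldsymbol w}}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\by}{{\boldsymbol y}}
\newcommand{\be}{{\boldsymbol e}}
\newcommand{\bz}{{\boldsymbol\zeta}}
\newcommand{\bg}{{\boldsymbol\gamma}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ID}{\mathcal{ID}}
\newcommand{\Px}{\mathscr{P}_{\T^2}^\times}
\DeclareMathOperator{\sgn}{sgn}

\title[L\'evy measures on tori and bi-free limit theorems]{L\'evy Measures on Tori and the Transfer of Limit Theorems in Bi-free Probability Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when two L\'evy measures on the $d$-torus give the same infinitely divisible distribution: their difference must be an integer combination of measures from two explicit families. This removes the uniqueness hypothesis from the comparison of classical and bi-free multiplicative limit theorems on the bi-torus. For limits with non-zero means, bi-free convergence amounts to classical convergence together with the convergence of one explicit numerical sequence. We also find all pairs of distributions, with or without idempotent factors, that occur as the classical and the bi-free limit of one infinitesimal array. Classical convergence alone implies bi-free convergence if neither marginal mean of the limit has modulus in $(0,e^{-\pi/2}]$, and it leaves finitely many bi-free limit points if neither has modulus in $(0,e^{-2\pi}]$. Both constants are optimal.
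\end{abstract}

\maketitle

\section{Introduction}
The purpose of this paper is to decide exactly when a limit theorem for products of independent random vectors on the bi-torus carries over to bi-free probability, and conversely.

For sums, the classical and non-commutative theories agree. Bercovici and Pata \cite{BP99} proved that sums of independent and of free identically distributed variables converge under the same conditions. Hasebe, Huang, and Wang \cite{HHW} obtained the corresponding statement for infinitesimal arrays in Voiculescu's \emph{bi-free probability theory} \cite{V14}. For products of unitaries the situation is different. Let $\circledast$ be the classical convolution on $\T^2$ and $\bitimes$ the bi-free multiplicative convolution \cite{V16,HW}. An infinitesimal triangular array $\{\nu_{nk}\}$ on $\T^2$ and a sequence $\{\boldsymbol\xi_n\}\subset\T^2$ produce the two sequences
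\begin{equation}\label{classical}
\mu_n=\delta_{\boldsymbol\xi_n}\circledast\nu_{n1}\circledast\cdots\circledast\nu_{nk_n}
\end{equation}
and
\begin{equation}\label{bifree}
\nu_n=\delta_{\boldsymbol\xi_n}\bitimet\nu_{n1}\bitimet\cdots\bitimet\nu_{nk_n}.
\end{equation}
Using the bi-free limit theorem of Huang and Wang \cite{HW}, Hasebe and Huang \cite[Corollary 6.7]{HH} showed that these sequences converge simultaneously under two hypotheses: the limit has no idempotent factor, and its classical L\'evy measure $\rho$ is \emph{L-unique}. The latter means that the set $\cL(\rho)$ of all L\'evy measures representing the same distribution is $\{\rho\}$. (Statements in \cite{HH} are numbered as in the arXiv version of July 2020.) Earlier results on the circle are in \cite{BW08,CG08,Wan08}.

That L-uniqueness can fail has long been known \cite[Chapter IV]{Par67}, and examples were given by Chistyakov and G\"otze \cite{CG08} and by C\'ebron \cite{Ceb16}. The best positive results known to us concern finitely supported measures on the circle. By \cite[Theorems 8.5 and 8.8]{HH}, a measure carried by $\{e^{\pm i\varphi}\}$ is L-unique if $\cos\varphi$ is not a dyadic rational, and a measure carried by $\{e^{\pm i\varphi_1},\ldots,e^{\pm i\varphi_m}\}$ is L-unique if the numbers $\cos\varphi_k$ are algebraically independent. Hasebe and Hotta \cite{HHo} recover uniqueness in another way, by considering an entire additive process in place of one distribution.

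We compute $\cL(\rho)$ for every L\'evy measure $\rho$ on $\T^d$ and every $d$. Let $\hm_H$ be the normalized Haar measure of a closed subgroup $H$. Theorem \ref{structure} says that the differences of L\'evy measures representing the same distribution form the group generated by the measures
\[
4\pi\,\Im(\bs^{\ba})\,d\hm_H(\bs),\qquad H\subset\T^d,\ \ba\in\Z^d,
\]
and the images in $\T^d$, under embeddings of the circle as a subgroup, of the measures
\[
2\pi\cot(\theta/2)\,d\hm_H(e^{i\theta}),\qquad H\subset\T.
\]
A necessary and sufficient condition for L-uniqueness follows. It shows, for instance, that every singular L\'evy measure on the circle without atoms at roots of unity is L-unique. The starting point is the idempotent theorem of Helson, Rudin, and Cohen \cite{Hel53,Rud59,Coh60}, whose relevance to logarithms of finite measures is classical (see, e.g., \cite{Tay71}). Here it applies only to second differences of the L\'evy exponent. The work lies in integrating these differences back, which produces the cotangent family.

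With this description, both hypotheses of \cite[Corollary 6.7]{HH} can be removed. For a limit without idempotent factor, \eqref{bifree} converges if and only if \eqref{classical} converges and one further sequence of real numbers converges (Theorem \ref{equivalence}). That sequence is obtained by integrating a fixed elementary function, and it is superfluous precisely in the L-unique case. For an arbitrary limit $\mu$ of \eqref{classical}, we give an explicit countable compact set $\cB(\mu)$ whose non-empty closed subsets are exactly the possible sets of limit points of \eqref{bifree} (Theorem \ref{transfer}). This set is a singleton when neither marginal mean of $\mu$ has modulus in $(0,e^{-\pi/2}]$, and it is finite when neither has modulus in $(0,e^{-2\pi}]$. Neither interval can be reduced (Corollary \ref{means}).

Section \ref{sec2} fixes notation and states the results that we quote. Section \ref{sec3} describes $\cL(\rho)$, and Section \ref{sec4} derives from this description sharp conditions for uniqueness and finiteness. The limit theorems are proved in Section \ref{sec5}.

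\section{Preliminary}\label{sec2}

\subsection{Notations}
The unit of $\T^d$ is $\one$, and $\be_1,\ldots,\be_d$ is the standard basis of $\Z^d$. For $\bs\in\T^d$ and $\bp\in\Z^d$, put $\bs^{\bp}=s_1^{p_1}\cdots s_d^{p_d}$, $\Im\bs=(\Im s_1,\ldots,\Im s_d)$, and
\[
q_j(\bs)=1-\Re s_j,\qquad q=q_1+\cdots+q_d.
\]
A finite measure $\lambda$ on $\T^d$ has total variation $\|\lambda\|$ and Fourier transform $\widehat\lambda(\bp)=\int\bs^{\bp}\,d\lambda$. We write $\check\lambda(B)=\lambda(B^{-1})$ and call $\lambda$ \emph{odd} if $\check\lambda=-\lambda$. A finite real measure is odd exactly when its transform is purely imaginary. The arrow $\Rightarrow$ denotes weak convergence, and $\nu^{(j)}$ is the $j$-th marginal of $\nu$.

The annihilator of a closed subgroup $H\subset\T^d$ is $H^\perp\subset\Z^d$, so that $\widehat{\hm}_H=1_{H^\perp}$. We write $\T_N$ for the group of $N$-th roots of unity, $\T_\infty=\T$, and $\hm=\hm_\T$. For $|c|\le1$, let $\kappa_c$ be the probability measure on $\T$ with $\widehat\kappa_c(n)=c^n$ for $n\ge1$.

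\subsection{L\'evy triplets}
A \emph{L\'evy measure} is a positive measure $\rho$ on $\T^d\setminus\{\one\}$ with $\int q\,d\rho<\infty$. A \emph{signed L\'evy measure} is an expression $\sigma=\lambda/q$, where $\lambda$ is a finite real measure on $\T^d\setminus\{\one\}$. Its Jordan parts $\sigma^\pm$ are L\'evy measures. Set
\[
\Psi_\sigma(\bp)=\int\big(\bs^{\bp}-1-i\langle\bp,\Im\bs\rangle\big)\,d\sigma(\bs),\qquad\bp\in\Z^d.
\]
A \emph{L\'evy triplet} $(\bg,\bA,\rho)$ consists of $\bg\in\T^d$, a real positive semi-definite matrix $\bA=(a_{j\ell})$, and a L\'evy measure $\rho$. It defines the probability measure $\nu_\circledast^{(\bg,\bA,\rho)}$ with Fourier transform
\begin{equation}\label{LK}
\bg^{\bp}\exp\Big(-\tfrac12\langle\bA\bp,\bp\rangle+\Psi_\rho(\bp)\Big).
\end{equation}
For a convolution $\lozenge$, the set of $\lozenge$-infinitely divisible laws is denoted by $\ID(\lozenge)$.

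\begin{prop}[{\cite[Chapter IV]{Par67}, \cite[Proposition 6.2]{HH}}]\label{classicalfacts}
The set $\ID(\circledast)$ consists of the laws $\hm_H\circledast\nu_\circledast^{(\bg,\bA,\rho)}$, where $H$ is a closed subgroup. It contains every weak limit of a sequence \eqref{classical}. Moreover, $\nu_\circledast^{(\bg,\bA,\rho)}=\nu_\circledast^{(\bg',\bA',\rho')}$ if and only if $\bg=\bg'$, $\bA=\bA'$, and $\Psi_{\rho'-\rho}$ takes its values in $2\pi i\Z$.
\end{prop}

In particular, the set where the transform of an infinitely divisible law does not vanish is a subgroup, namely $H^\perp$. The object to be computed is the group
\[
\cK_d=\{\sigma:\ \sigma\text{ is a signed L\'evy measure on }\T^d\text{ and }\Psi_\sigma(\Z^d)\subset2\pi i\Z\}.
\]
Indeed, by the proposition,
\begin{equation}\label{Lrho}
\cL(\rho)=\{\rho+\sigma:\ \sigma\in\cK_d,\ \sigma^-\le\rho\}.
\end{equation}

\subsection{Limit theorems}
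By an \emph{array} we mean a sequence $\{\boldsymbol\xi_n\}\subset\T^2$ together with probability measures $\nu_{nk}$ on $\T^2$, $1\le k\le k_n$, such that $k_1<k_2<\cdots$ and $\max_k\nu_{nk}(\T^2\setminus U)\to0$ for each neighborhood $U$ of $\one$. The symbols $\mu_n$ and $\nu_n$ always stand for \eqref{classical} and \eqref{bifree}. We also put
\[
\bb_{nk}=\exp\Big(i\int_{\{\|\arg\bs\|<1/2\}}\arg\bs\,d\nu_{nk}(\bs)\Big),\qquad
\rho_n(B)=\sum_{k=1}^{k_n}\nu_{nk}(\bb_{nk}B).
\]
Let $\Px$ be the set of probability measures $\nu$ on $\T^2$ with $\widehat\nu(1,0)\,\widehat\nu(0,1)\neq0$. For $|c|\le1$, let $P_c$ be the probability measure on $\T^2$ with $\widehat P_c(p,p)=\widehat\kappa_c(p)$ and $\widehat P_c(p,p')=0$ for $p\ne p'$. Thus $P_0=\hm\times\hm$.

By \cite{BV92}, the laws in $\ID(\boxtimes)$ on $\T$ with non-zero mean correspond bijectively to one-dimensional L\'evy triplets. They are written $\nu_\boxtimes^{(\gamma,a,\rho)}$, with the normalization of \cite{Ceb16,HH}. For a L\'evy measure $\rho$ on $\T^2$, the symbol $\rho^{(j)}$ means its $j$-th marginal restricted to $\T\setminus\{1\}$.

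The following is all that we need from bi-free probability. It is contained in \cite[Theorems 3.4 and 4.2]{HW} and in \cite{HH}: see Sections 2 and 5.1 there for (1), Theorem 5.1, Proposition 4.2, and Theorem 6.6 for (2), Section 2.3 and Lemma 3.2 for (3), and Theorem 3.9 and Corollary 3.12 for (4).

\begin{thm}\label{known}
\begin{enumerate}[\rm(1)]
\item There is a bijection $(\bg,\bA,\rho)\mapsto\nu_\bitimes^{(\bg,\bA,\rho)}$ from the L\'evy triplets on $\T^2$ onto $\ID(\bitimes)\cap\Px$. This law has marginals $\nu_\boxtimes^{(\gamma_j,a_{jj},\rho^{(j)})}$, and it is the limit of $\nu_n$ for some array.
\item If $\nu_n\Rightarrow\nu_\bitimes^{(\bg,\bA,\rho)}$, then $q_j\rho_n\Rightarrow q_j\rho+\frac12a_{jj}\delta_\one$ for $j=1,2$, and $\mu_n\Rightarrow\nu_\circledast^{(\bg,\bA,\rho)}$.
\item For any array, $\widehat\nu_n$ and $\widehat\mu_n$ agree at $(1,0)$, $(0,1)$, and $(1,1)$. Also, $\nu_n^{(j)}$ is the $\boxtimes$-convolution of the $j$-th marginals of the factors in \eqref{bifree}.
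\item Every weak limit of a sequence \eqref{bifree} lies in $\ID(\bitimes)$. Let $\nu\in\ID(\bitimes)$. If $\widehat\nu(1,0)=0\ne\widehat\nu(0,1)$, then $\nu=\hm\times\nu^{(2)}$ with $\nu^{(2)}\in\ID(\boxtimes)$, and likewise with the coordinates interchanged. If $\widehat\nu(1,0)=0=\widehat\nu(0,1)$, then $\nu=P_c$ with $c=\widehat\nu(1,1)$.
\end{enumerate}
\end{thm}

\subsection{Integer-valued Fourier transforms}
Let $\cS$ be the complex linear span of the indicator functions of cosets of subgroups of $\Z^d$. It is an algebra containing all periodic functions. Each of its members takes finitely many values and is the transform of a finite measure.

\begin{thm}[{\cite{Hel53,Rud59,Coh60}; see \cite[Chapter 3]{Rud62}}]\label{cohen}
If the Fourier transform of a finite complex measure on $\T^d$ is integer-valued, then it is a finite sum $\sum_rn_r1_{\ba_r+H_r^\perp}$, where $n_r\in\Z$, $\ba_r\in\Z^d$, and each $H_r$ is a closed subgroup of $\T^d$.
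\end{thm}

The theorem is usually stated for the values $0$ and $1$. The version above follows because the indicator of each level set is a polynomial in the transform. If the transform $f$ is moreover odd, then we can write
\begin{equation}\label{oddcohen}
f=\sum_rn_r\big(1_{\ba_r+H_r^\perp}-1_{-\ba_r+H_r^\perp}\big),\qquad n_r\in\Z.
\end{equation}
To see this, apply the theorem to $f^+=\max\{f,0\}$, which is a polynomial in $f$, and use $f(\bp)=f^+(\bp)-f^+(-\bp)$.

A \emph{subtorus} is a closed connected subgroup $G\subset\T^d$, possibly trivial. A \emph{torsion coset} is a coset $C$ of a subtorus $G$ having finite order $N$ in $\T^d/G$. Since $G$ is divisible, $C=\bz G$ for some $\bz$ of order $N$. The cosets $\bz^kG$ with $\gcd(k,N)=1$ are the \emph{conjugates} of $C$. Let $\hm_C$ be the translate of $\hm_G$ by $\bz$, so that $\widehat\hm_C(\bp)=\bz^{\bp}1_{G^\perp}(\bp)$ belongs to $\cS$. A proper closed subgroup of a torus is a null set, so the measures $\hm_C$ of distinct torsion cosets are mutually singular.

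The connected components of a closed subgroup are torsion cosets. Hence, by Theorem \ref{cohen}, a finite real measure $\lambda$ with $\widehat\lambda(\Z^d)\subset\pi i\Z$ has the form
\begin{equation}\label{components}
\lambda=\pi i\sum_rn_r\bs^{-\ba_r}\hm_{H_r}=\sum_C\lambda_C,\qquad\lambda_C=\pi i\,R_C\,\hm_C.
\end{equation}
Both sums are finite. Here $R_C$ is the sum of $n_r\bs^{-\ba_r}/c_r$ over those $r$ for which $C$ is a component of $H_r$, and $c_r$ is the number of components of $H_r$. The measure $\lambda_C$ is the part of $\lambda$ that is absolutely continuous with respect to $\hm_C$.

\section{L\'evy Measures Representing the Same Distribution}\label{sec3}
We start from the identity
\begin{equation}\label{second}
\Psi_\sigma(\bp+\be_j)-2\Psi_\sigma(\bp)+\Psi_\sigma(\bp-\be_j)=-2\,\widehat{q_j\sigma}(\bp),
\end{equation}
valid for every signed L\'evy measure. It has the following immediate consequences, of which the first assertion and the oddness are also in \cite[Proposition 8.2 and Lemma 6.1]{HH}.

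\begin{lem}\label{basic}
A signed L\'evy measure $\sigma$ is determined by $\Psi_\sigma$. If $\sigma\in\cK_d$, then each $\widehat{q_j\sigma}$ takes its values in $\pi i\Z$, and $\sigma$ is odd.
\end{lem}

For odd $\sigma$, put
\[
F_\sigma(\bp)=\frac{\Psi_\sigma(\bp)}{2\pi i}=\frac1{2\pi}\int\big(\Im\bs^{\bp}-\langle\bp,\Im\bs\rangle\big)\,d\sigma(\bs).
\]
For a function $g$ on $\Z^d$, write $g^\flat(\bp)=g(\bp)-\sum_jp_jg(\be_j)$. If $\sigma$ is odd and finite, then $F_\sigma=(\widehat\sigma/2\pi i)^\flat$. A vector in $\Z^d$ is \emph{primitive} if the greatest common divisor of its entries is $1$.

\begin{pdef}\label{generators}
For a closed subgroup $H\subset\T^d$ and $\ba\in\Z^d$, let
\[
\alpha_{H,\ba}=4\pi\,\Im(\bs^{\ba})\,\hm_H.
\]
For a primitive $\bv\in\Z^d$ and $N\in\{2,3,\ldots,\infty\}$, let $\beta_{\bv,N}$ be the push-forward under $z\mapsto(z^{v_1},\ldots,z^{v_d})$ of the measure $2\pi\cot(\theta/2)\,d\hm_{\T_N}(e^{i\theta})$ on $\T_N\setminus\{1\}$.
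\end{pdef}

These are odd signed L\'evy measures. Define odd functions on $\Z$ by $h_\infty=\sgn$ and
\[
h_N(n)=\lfloor n/N\rfloor+\lceil n/N\rceil-2n/N,\qquad 2\le N<\infty.
\]
For finite $N$, the function $h_N$ has period $N$ and $h_N(1)=1-2/N$.

\begin{lem}\label{genlemma}
The measures $\alpha_{H,\ba}$ and $\beta_{\bv,N}$ belong to $\cK_d$, and
\[
F_{\alpha_{H,\ba}}=\big(1_{\ba+H^\perp}-1_{-\ba+H^\perp}\big)^\flat,\qquad
F_{\beta_{\bv,N}}=\big(h_N(\langle\,\cdot\,,\bv\rangle)\big)^\flat.
\]
\end{lem}

\begin{proof}
The first formula follows from $\widehat\hm_H=1_{H^\perp}$. For $n\ge1$ we have
\[
\sin(n\theta)\cot(\theta/2)=\sum_{|k|<n}e^{ik\theta}+\cos(n\theta).
\]
The right side has $\hm$-integral $1$. For finite $N$, its $\hm_{\T_N}$-integral is $\lfloor n/N\rfloor+\lceil n/N\rceil$, and the point $\theta=0$ contributes $2n/N$ to this integral. Hence the integral of $\sin(n\theta)\cot(\theta/2)$ over $\T_N\setminus\{1\}$ is $h_N(n)$ in all cases, which gives the second formula. Both functions are integer-valued, because the operation $\flat$ annihilates linear functions.
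\end{proof}

The next lemma shows that the only singularities an element of $\cK_d$ can have are those of the measures $\beta_{\bv,\infty}$.

\begin{lem}\label{local}
Every $\sigma\in\cK_d$ can be written as
\[
\sigma=\sigma_0+\sum_{\bv\in V}c_{\bv}\beta_{\bv,\infty},
\]
where $V$ is a finite set of pairwise non-parallel primitive vectors, $c_{\bv}\in\R$, and $\sigma_0$ is a finite odd measure with $\widehat\sigma_0\in\cS$.
\end{lem}

\begin{proof}
Apply \eqref{components} to each $q_j\sigma$ and add the results. This gives $\sigma=\sum_Cg_C\hm_C$, a finite sum over torsion cosets $C\ne\{\one\}$, where every $q_jg_C$ is a trigonometric polynomial on $C$.

Fix $C=\bz G$ and let $r=\dim G$. If $r=0$, then $g_C$ is a constant. Otherwise, parametrize $C$ bijectively by $s_j=\zeta_j\bt^{\bw_j}$, $\bt\in\T^r$, where $\bw_1,\ldots,\bw_d$ generate $\Z^r$. The trigonometric polynomials on $C$ form the unique factorization domain $\mathbb C[t_1^{\pm1},\ldots,t_r^{\pm1}]$, and $g_C$ belongs to its field of fractions. Let $D$ be the denominator of $g_C$ in lowest terms. Then $D$ divides every $q_j=-(1-s_j)^2/(2s_j)$. So any zero $\bt\in(\mathbb C\setminus\{0\})^r$ of $D$ satisfies
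\[
\zeta_j\bt^{\bw_j}=1,\qquad j=1,\ldots,d.
\]
As the $\bw_j$ generate $\Z^r$, this system has at most one solution. A solution lies in $\T^r$, so it exists only if $\one\in C$. A holomorphic function of $r\ge2$ variables has no isolated zero. Consequently, if $r\ge2$ or $\one\notin C$, then $D$ has no zero and is a unit. In these cases $g_C$ is a trigonometric polynomial.

It remains to consider $C=\{(z^{v_1},\ldots,z^{v_d}):z\in\T\}$ with $\bv$ primitive. The greatest common divisor of the elements $(1-z^{v_j})^2$ is $(1-z)^2$. Thus, with $z=e^{i\theta}$, the function $(1-\cos\theta)g_C$ is a real trigonometric polynomial. It is odd because $\sigma$ is odd, so it is a combination of the functions $\sin n\theta$. Now $\sin n\theta-n\sin\theta$ is divisible by $1-\cos\theta$, and $\sin\theta/(1-\cos\theta)=\cot(\theta/2)$. Therefore $g_C$ is the sum of a trigonometric polynomial and $2\pi c_{\bv}\cot(\theta/2)$ for some real $c_{\bv}$.

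Subtracting the cotangent terms leaves an odd measure $\sigma_0$ which is a finite sum of trigonometric polynomials times measures $\hm_C$. Its transform lies in $\cS$.
\end{proof}

\begin{lem}\label{vanish}
Let $f\in\cS$ be odd, let $W\subset\R^d$ be a subspace spanned by integer vectors, and let $U$ be a non-empty relatively open cone in $W$. Then $f(\bp)=0$ for some $\bp\in U\cap\Z^d$.
\end{lem}

\begin{proof}
If $W=\{0\}$, take $\bp=0$. Otherwise, the restriction of $f$ to $L=W\cap\Z^d$ is a combination of indicators of cosets of finitely many subgroups of $L$. Choose $N\geq1$ so that $NL$ is contained in each of these subgroups that has finite index. The corresponding terms are constant on $NL$. The other terms vanish outside a finite union $E$ of affine hyperplanes of $W$. Since $U$ contains arbitrarily large balls of $W$, there is $\bp\in U\cap NL$ with $\pm\bp\notin E$. Then $f(\bp)=f(-\bp)=-f(\bp)$.
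\end{proof}

\begin{thm}\label{structure}
The group $\cK_d$ consists of the finite integer combinations of the measures $\alpha_{H,\ba}$ and $\beta_{\bv,N}$.
\end{thm}

\begin{proof}
One inclusion is Lemma \ref{genlemma}. Let $\sigma\in\cK_d$. By Lemmas \ref{genlemma} and \ref{local}, we have $F_\sigma=g^\flat$, where
\[
g(\bp)=f(\bp)+\sum_{\bv\in V}c_{\bv}\sgn\langle\bp,\bv\rangle
\]
and $f\in\cS$ is real and odd.

We first reduce to the case in which $g$ is integer-valued. The function $g$ takes finitely many values, and $g(n\be_j)-ng(\be_j)\in\Z$ for all $n$. Hence each $g(\be_j)$ is rational, say $g(\be_j)=2n_j/N$ with $n_j\in\Z$ and $N\ge2$. Add $\sum_jn_j\beta_{\be_j,N}$ to $\sigma$. This adds the odd periodic function $\sum_jn_jh_N(p_j)$ to $f$, and it changes $g(\be_j)$ into $2n_j/N+n_j(1-2/N)=n_j$. So we may assume that every $g(\be_j)$ is an integer. As $g^\flat$ is integer-valued, so is $g$.

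Next we show that $c_{\bv}\in\Z$ for each $\bv\in V$. No other vector of $V$ is parallel to $\bv$, so
\[
U_0=\{\bx\in\R^d:\langle\bx,\bv\rangle=0\text{ and }\langle\bx,\bv'\rangle\ne0\text{ for all }\bv'\in V\setminus\{\bv\}\}
\]
is a non-empty relatively open cone in the hyperplane orthogonal to $\bv$. Lemma \ref{vanish} gives an integer point $\bp_0\in U_0$ with $f(\bp_0)=0$. The open cone
\[
U_1=\{\bx\in\R^d:\langle\bx,\bv\rangle>0\text{ and }\sgn\langle\bx,\bv'\rangle=\sgn\langle\bp_0,\bv'\rangle\text{ for all }\bv'\in V\setminus\{\bv\}\}
\]
contains $\bp_0+\epsilon\bv$ for small $\epsilon>0$. So it contains an integer point $\bp_1$ with $f(\bp_1)=0$. Then $c_{\bv}=g(\bp_1)-g(\bp_0)\in\Z$.

It follows that $f$ is integer-valued, and so it has the form \eqref{oddcohen}. By Lemma \ref{genlemma}, the measure $\sum_rn_r\alpha_{H_r,\ba_r}+\sum_{\bv}c_{\bv}\beta_{\bv,\infty}$ has the same function $\Psi$ as $\sigma$. The two measures coincide by Lemma \ref{basic}.
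\end{proof}

Together with \eqref{Lrho} and the symmetry $\cK_d=-\cK_d$, this gives the following.

\begin{cor}\label{criterion}
For every L\'evy measure $\rho$ on $\T^d$, the set $\cL(\rho)$ is countable. It consists of the positive measures that differ from $\rho$ by an integer combination of the measures $\alpha_{H,\ba}$ and $\beta_{\bv,N}$. The measure $\rho$ is L-unique if and only if it dominates the positive part of no non-zero combination of this kind.
\end{cor}

On the circle the criterion takes a simpler form. An \emph{integer sine polynomial} is a finite sum $S(\theta)=\sum_{n\ge1}b_n\sin n\theta$ with $b_n\in\Z$.

\begin{cor}\label{circle}
The group $\cK_1$ consists of the measures
\[
\frac{2\pi}{1-\cos\theta}\big(S_1\hm+S_2\hm_{\T_N}\big),
\]
where $N<\infty$ and $S_1,S_2$ are integer sine polynomials. A L\'evy measure $\rho$ on $\T$ fails to be L-unique if and only if
\[
(1-\cos\theta)\rho\ \ge\ 2\pi S^+\hm_{\T_N}
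\]
for some $N\in\{3,4,\ldots,\infty\}$ and some integer sine polynomial $S$ that is not identically zero on $\T_N$.
\end{cor}

\begin{proof}
When $d=1$, we have $\Psi_\sigma(0)=0$, and $\Psi_\sigma(1)=0$ for odd $\sigma$. By \eqref{second}, therefore, $\sigma\in\cK_1$ if and only if $\widehat{q\sigma}$ takes its values in $\pi i\Z$. The transform of $2\pi\sin(a\theta)\hm_H$ is $\pi i(1_{a+H^\perp}-1_{-a+H^\perp})$. Now use \eqref{oddcohen}, and split the cosets of the non-zero subgroups of $\Z$ that occur into cosets of one subgroup $N\Z$. This proves the first assertion. The second follows because the two terms are mutually singular and each yields an element of $\cK_1$.
\end{proof}

\section{Uniqueness of the L\'evy Measure on $\T^d$}\label{sec4}
A L\'evy measure can be L-unique because of where it lives or because it is small. We obtain the optimal statement of each kind.

\subsection{Conditions on the measure class}

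\begin{thm}\label{class}
Let $\eta$ be a L\'evy measure on $\T^d$ with $\check\eta=\eta$. The following are equivalent.
\begin{enumerate}[\rm(1)]
\item Every L\'evy measure $\rho\ll\eta$ is L-unique.
\item Every torsion coset, other than a point of $\{\pm1\}^d$, has a conjugate $C'$ such that $\hm_{C'}$ is not absolutely continuous with respect to $\eta$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that (1) fails. Then some non-zero $\sigma\in\cK_d$ has $\sigma^+\ll\eta$, and $|\sigma|\ll\eta$ by oddness. Choose $j$ with $\lambda=q_j\sigma\ne0$, and choose $C=\bz G$ with $\lambda_C\ne0$ in \eqref{components}. Let $N$ be the common order of $\bz$ and $C$. Since $\lambda$ is odd, $C$ is not a point of $\{\pm1\}^d$.

Let $C'=\bz^kG$ be a conjugate of $C$. The cosets $C$ and $C'$ are components of the same closed subgroups. So $R_C$ and $R_{C'}$ are the same Laurent polynomial $\sum_{\bb}c_{\bb}\bs^{\bb}$, and its coefficients are rational. This polynomial vanishes identically on $C'$ if and only if
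\[
\sum_{\bb\in\bb_0+G^\perp}c_{\bb}\,\bz^{k\bb}=0\qquad\text{for all }\bb_0\in\Z^d.
\]
This condition does not depend on $k$, because raising $N$-th roots of unity to the $k$-th power extends to an automorphism of $\Q(e^{2\pi i/N})$. Hence $R_{C'}$ is not identically zero on $C'$. Being real analytic, it is non-zero $\hm_{C'}$-almost everywhere. Thus $\hm_{C'}\ll|\lambda|\ll\eta$ for every conjugate $C'$, and (2) fails.

Conversely, suppose that (2) fails for $C=\bz G$, and let $\omega$ be the sum of $\hm_{C'}$ over all conjugates of $C$. Then $\omega\ll\eta$ and $\check\omega=\omega$. The transform
\[
\widehat\omega(\bp)=1_{G^\perp}(\bp)\sum_{k\in(\Z/N\Z)^\times}\bz^{k\bp}
\]
is integer-valued, since the sum is a Ramanujan sum. Choose $j$ so that $\Im s_j$ is not identically zero on $C$. The measure $\sigma=4\pi(\Im s_j)\omega$ is non-zero and odd, and
\[
\widehat\sigma(\bp)/(2\pi i)=\widehat\omega(\bp-\be_j)-\widehat\omega(\bp+\be_j)\in\Z.
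\]
So $\sigma\in\cK_d$, and $\sigma^+\ll\eta$ is not L-unique.
\end{proof}

The torsion cosets of $\T$ are $\T$ itself and the roots of unity. Taking $\eta=\rho+\check\rho$, we obtain:

\begin{cor}\label{atoms}
A L\'evy measure $\rho$ on $\T$ is L-unique if the density of the absolutely continuous part of $\rho+\check\rho$ vanishes on a set of positive Lebesgue measure and, for each $N\ge3$, some primitive $N$-th root of unity is not an atom of $\rho+\check\rho$. In particular, the following are L-unique:
\begin{enumerate}[\rm(1)]
\item every singular L\'evy measure without atoms at roots of unity of order at least $3$;
\item every L\'evy measure carried by a pair $\{z,\bar z\}$, unless $z$ has order $3$, $4$, or $6$.
\end{enumerate}
\end{cor}

\begin{remark}
Part (1) contains \cite[Theorem 8.8]{HH}. Part (2) contains \cite[Theorem 8.5]{HH} and settles the dyadic values of $\cos\varphi$ left open there. The three remaining orders are the ones for which $\cL(\rho)$ is listed in \cite[Proposition 8.6]{HH}.
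\end{remark}

\subsection{Conditions on the size}
Put $M_j(\rho)=\int q_j\,d\rho$. By \eqref{LK}, the law $\mu=\nu_\circledast^{(\bg,\bA,\rho)}$ satisfies
\begin{equation}\label{mean}
|\widehat\mu(\be_j)|=\exp\big(-a_{jj}/2-M_j(\rho)\big).
\end{equation}

\begin{thm}\label{size}
Let $\rho$ be a L\'evy measure on $\T^d$.
\begin{enumerate}[\rm(1)]
\item If $M_j(\rho)<\pi/2$ for all $j$, then $\rho$ is L-unique.
\item If $M_j(\rho)<2\pi$ for all $j$, then $\cL(\rho)$ is finite.
\end{enumerate}
\end{thm}

\begin{proof}
Fix $j$ and put
\[
u=q_j\check\rho,\qquad M=\|u\|=M_j(\rho),\qquad \mathcal D=\{q_j\sigma:\sigma\in\cK_d,\ \sigma^-\le\rho\}.
\]
By \eqref{Lrho}, it suffices to prove that $\mathcal D=\{0\}$ in case (1) and that $\mathcal D$ is finite in case (2). Each $\lambda\in\mathcal D$ is odd, so $\lambda^+\le u$ and $\|\lambda\|=2\|\lambda^+\|\le2M$. On the other hand,
\begin{equation}\label{gap}
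\text{a non-zero measure with transform in $\pi i\Z$ has norm at least $\pi$.}
\end{equation}
This proves (1).

Now let $M<2\pi$. For a torsion coset $C$, let $u_C$ be the part of $u$ that is absolutely continuous with respect to $\hm_C$. For a subtorus $G$, let $u^G$ and $\lambda^G$ be the sums of $u_C$ and of $\lambda_C$ over the torsion cosets $C$ of $G$. Then $\lambda_C\le u_C$ and $\sum_G\|u^G\|\le M$. The measure $\lambda^G$ is the sum of those terms in the first sum in \eqref{components} for which $H_r$ has identity component $G$. So its transform takes values in $\pi i\Z$, and it is odd. By \eqref{gap}, $\lambda^G\ne0$ forces $\|u^G\|\ge\pi/2$, which holds for only finitely many $G$. It is therefore enough to show that $\{\lambda^G:\lambda\in\mathcal D\}$ is finite for each $G$.

Identify $\Z^d/G^\perp$ with $\Z^{\dim G}$, and let $|\bp|_G$ be the Euclidean norm of the image of $\bp$. The transform of $\lambda^G$ vanishes outside finitely many cosets of $G^\perp$. If $\lambda^G\neq0$, choose $\bp$ with $\widehat{\lambda^G}(\bp)\ne0$ and $|\bp|_G$ maximal. We claim that $|\bp|_G$ is bounded by a constant $R$ independent of $\lambda$.

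We may assume that $|\bp|_G>0$ and, changing the sign of $\bp$ if necessary, that $\widehat{\lambda^G}(\bp)=\pi in$ with $n\ge1$. Then $\widehat{\lambda^G}(k\bp)=0$ for $k=0$ and for $|k|\ge2$. Fix an integer $L$ with $2\pi(1-1/L)>M$, and let $K_L(z)=\sum_{|k|<L}(1-|k|/L)z^k\ge0$ be the Fej\'er kernel. We obtain
\[
2\pi n\Big(1-\frac1L\Big)=\int K_L(-i\bs^{\bp})\,d\lambda^G\le\int K_L(-i\bs^{\bp})\,du^G\le M+\sum_{0<|k|<L}\big|\widehat{u^G}(k\bp)\big|.
\]
Apply the Riemann--Lebesgue lemma on each coset of $G$, and use $\sum_C\|u_C\|<\infty$. This shows that the last sum tends to $0$ as $|\bp|_G\to\infty$, and the claim follows.

Convolution with $\bs^{-\bp}\hm_G$ multiplies a transform by $1_{\bp+G^\perp}$. On each coset of $G$, it extracts the corresponding Fourier term of the density. Hence the densities of all the components of $\lambda^G$ involve only frequencies with $|\bp|_G\le R$.

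Choose a finite family $\mathcal C$ of torsion cosets of $G$, closed under inversion, so that the remaining cosets of $G$ have $\sum\|u_C\|<\pi/8$. The part of $\lambda^G$ on those remaining cosets has norm less than $\pi/4$. The part on $\mathcal C$ lies in a bounded subset of a fixed finite-dimensional space. If there were infinitely many distinct measures $\lambda^G$, two of them would be at distance less than $\pi/4+2\cdot\pi/4<\pi$. This contradicts \eqref{gap}.
\end{proof}

Both constants are optimal, as the following examples on $\T$ show.

\begin{exam}\label{sharp}
(1) We have $\beta_{1,4}=\frac\pi2(\delta_i-\delta_{-i})$. So $\rho=\frac\pi2\delta_i$, for which $M_1(\rho)=\pi/2$, is not L-unique. This case is covered by \cite[Proposition 8.6]{HH}.

(2) Let $\rho=t(1-\cos\theta)^{-1}\hm$ with $t>0$. Then $M_1(\rho)=t$, and $\nu_\circledast^{(1,0,\rho)}$ is the Poisson kernel $\kappa_{e^{-t}}$. If $t\ge2\pi$, Corollary \ref{circle} shows that $\cL(\rho)$ contains the infinitely many measures
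\[
\frac{t+2\pi\sin n\theta}{1-\cos\theta}\,\hm,\qquad n\ge1
\]
(compare the absolutely continuous examples in \cite[Proposition 3.8]{CG08}). If $t<2\pi$, the same corollary shows that $\rho$ is L-unique. Indeed, every non-zero integer sine polynomial has $\max S=\max|S|\ge1$, because either $S=\pm\sin n\theta$ or $\int S^2d\hm\ge1$.
\end{exam}

\section{Classical and Bi-free Limit Theorems}\label{sec5}
The space of probability measures on $\T^2$ is compact, and a subsequence of the rows of an array is again an array. Both facts are used below without comment.

\subsection{Limits with non-zero means}
Fix numbers $x_1,x_2,y_1,y_2\in(0,1)$ that are algebraically independent over $\Q$. By the Lindemann--Weierstrass theorem, one may take $e^{-1}$, $e^{-\sqrt2}$, $e^{-\sqrt3}$, and $e^{-\sqrt5}$. Define
\[
\Phi(\bs)=q(\bs)\,\Im\prod_{j=1}^2\frac1{(1-x_js_j)(1-y_j\bar s_j)},\qquad\bs\in\T^2.
\]

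\begin{lem}\label{separate}
If $\sigma\in\cK_2$ and $\int\Phi\,d\sigma=0$, then $\sigma=0$.
\end{lem}

\begin{proof}
Suppose that $\sigma\ne0$. By Lemma \ref{basic}, the function $f=\widehat{q\sigma}/(\pi i)$ is integer-valued and not identically zero. Expanding the product in $\Phi$ gives $\int\Phi\,d\sigma=\pi J(\bx,\by)$, where
\[
J(\boldsymbol X,\boldsymbol Y)=\sum_{\bu,\bv\in\Z_{\ge0}^2}f(\bu-\bv)\boldsymbol X^{\bu}\boldsymbol Y^{\bv}.
\]
This is a non-zero power series that converges in the unit polydisc. By Theorem \ref{cohen}, it is an integer combination of the generating series of sets $E=(\bw+\Lambda)\cap\Z_{\ge0}^4$, with $\Lambda$ a subgroup of $\Z^4$. By Dickson's lemma, the monoid $\Lambda\cap\Z_{\ge0}^4$ is finitely generated and $E$ is a finite union of its translates. So the generating series of $E$ is the Hilbert series of a finitely generated multigraded module over a finitely generated algebra. It is therefore a rational function with rational coefficients \cite[Chapter I]{Sta96}. Hence $J$ is a non-zero element of $\Q(\boldsymbol X,\boldsymbol Y)$, and $J(\bx,\by)\ne0$ by algebraic independence.
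\end{proof}

\begin{thm}\label{equivalence}
Let $(\bg,\bA,\rho)$ be any L\'evy triplet on $\T^2$. For every array, the following are equivalent:
\begin{enumerate}[\rm(1)]
\item $\nu_n\Rightarrow\nu_\bitimes^{(\bg,\bA,\rho)}$;
\item $\mu_n\Rightarrow\nu_\circledast^{(\bg,\bA,\rho)}$ and $\int\Phi\,d\rho_n\to\int\Phi\,d\rho$.
\end{enumerate}
The second condition in {\rm(2)} can be omitted for all arrays if and only if $\rho$ satisfies the criterion for L-uniqueness in Corollary \ref{criterion}.
\end{thm}

\begin{proof}
The function $\Phi$ is $q$ times a continuous function that vanishes at $\one$. So (1) implies (2) by Theorem \ref{known}(2).

Suppose that $\mu_n\Rightarrow\nu_\circledast^{(\bg,\bA,\rho)}$, and let $\nu$ be the limit of a subsequence of $\{\nu_n\}$. By Theorem \ref{known}(3) and (4), $\nu$ lies in $\ID(\bitimes)\cap\Px$, say $\nu=\nu_\bitimes^{(\bg',\bA',\rho')}$. We apply the implication already proved to this subsequence and use Proposition \ref{classicalfacts}. This yields
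\begin{equation}\label{limitpoint}
\nu=\nu_\bitimes^{(\bg,\bA,\rho')},\qquad\rho'\in\cL(\rho),
\end{equation}
and shows that $\int\Phi\,d\rho_n\to\int\Phi\,d\rho'$ along the subsequence. If (2) holds, then $\rho'=\rho$ by Lemma \ref{separate}, and (1) follows.

If $\rho$ is L-unique, then \eqref{limitpoint} gives (1) without reference to $\Phi$. If instead $\rho'\in\cL(\rho)\setminus\{\rho\}$, take an array with $\nu_n\Rightarrow\nu_\bitimes^{(\bg,\bA,\rho')}$. For this array $\mu_n\Rightarrow\nu_\circledast^{(\bg,\bA,\rho)}$, but (1) fails.
\end{proof}

\subsection{Arbitrary limits}
We now allow idempotent factors. For an integer $N\ge0$, let $\Pi_N$ be the homomorphism $\Pi_N(\bs)=(s_1^N,s_2)$ of $\T^2$.

\begin{pdef}\label{Bdef}
For $\mu\in\ID(\circledast)$ on $\T^2$, define a set $\cB(\mu)$ of probability measures as follows.
\begin{enumerate}[\rm(a)]
\item If $\widehat\mu(1,0)\ne0\ne\widehat\mu(0,1)$, write $\mu=\nu_\circledast^{(\bg,\bA,\rho)}$ and put
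\[
\cB(\mu)=\big\{\nu_\bitimes^{(\bg,\bA,\rho')}:\rho'\in\cL(\rho)\big\}.
\]
\item If $\widehat\mu(1,0)=0\ne\widehat\mu(0,1)$, then the subgroup $\{\bp:\widehat\mu(\bp)\ne0\}$ is $N\Z\times\Z$ for some $N\in\{0,2,3,\ldots\}$. The push-forward $\mu\Pi_N^{-1}$ falls under (a), and we put
\[
\cB(\mu)=\big\{\hm\times\nu^{(2)}:\nu\in\cB(\mu\Pi_N^{-1})\big\}.
\]
\item If $\widehat\mu(1,0)\ne0=\widehat\mu(0,1)$, interchange the coordinates in (b).
\item If $\widehat\mu(1,0)=0=\widehat\mu(0,1)$, put $\cB(\mu)=\{P_c\}$ with $c=\widehat\mu(1,1)$.
\end{enumerate}
\end{pdef}

Corollary \ref{criterion} makes this set explicit in every case. Call a pair $(\mu,\nu)$ \emph{attained} if $\mu_n\Rightarrow\mu$ and $\nu_n\Rightarrow\nu$ for some array.

\begin{prop}\label{attained}
A pair $(\mu,\nu)$ is attained if and only if $\mu\in\ID(\circledast)$ and $\nu\in\cB(\mu)$.
\end{prop}

\begin{proof}
Case (c) is symmetric to (b), so we omit it. Suppose first that $(\mu,\nu)$ is attained. Then $\mu\in\ID(\circledast)$. In case (a), $\nu\in\cB(\mu)$ by \eqref{limitpoint}. In case (d), this follows from Theorem \ref{known}(3) and (4).

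In case (b), the same statements give $\nu=\hm\times\nu^{(2)}$. Push the array forward by $\Pi_N$. The result is an array whose classical products converge to $\mu\Pi_N^{-1}$. By case (a), a subsequence of its bi-free products converges to some $\nu'\in\cB(\mu\Pi_N^{-1})$. The two arrays have the same second marginals, so $\nu^{(2)}=(\nu')^{(2)}$ by Theorem \ref{known}(3). Hence $\nu\in\cB(\mu)$.

For the converse, case (a) follows from Theorem \ref{known}(1) and (2). In the other cases we use the following operation. Given a closed subgroup $H$, append to the $n$-th row of an array $n$ copies of
\[
(1-n^{-1/2})\delta_\one+n^{-1/2}\hm_H.
\]
The result is an array. The transform of its $n$-th classical product is unchanged on $H^\perp$. Off $H^\perp$, it is multiplied by $(1-n^{-1/2})^n$, which tends to $0$.

In case (d), write $\mu=\hm_H\circledast\nu_\circledast^{(\bg,\bA,\rho)}$. Apply the operation to an array whose classical products converge to $\nu_\circledast^{(\bg,\bA,\rho)}$. The new classical products converge to $\mu$. By the first part of the proof, the only limit point of the new bi-free products is the single element of $\cB(\mu)$.

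In case (b), let $\nu=\hm\times(\nu')^{(2)}$ with $\nu'\in\cB(\mu\Pi_N^{-1})$, and take an array attaining $(\mu\Pi_N^{-1},\nu')$. Push it forward by the Borel map
\[
\iota(\bs)=\big(e^{i(\arg s_1)/N},s_2\big)\quad\text{if }N\ge2,\qquad\iota(\bs)=(1,s_2)\quad\text{if }N=0.
\]
This map fixes $\one$ and is continuous there, so we obtain an array. We have $\Pi_N\circ\iota=\mathrm{id}$ if $N\ge2$, and $\Pi_0\circ\iota=\Pi_0=\Pi_0\circ\Pi_0$. In both cases, the $\Pi_N$-images of the new classical products converge to $\mu\Pi_N^{-1}$. In other words, their transforms converge to $\widehat\mu$ on $N\Z\times\Z$.

Now apply the above operation with $H=\ker\Pi_N\subset\T\times\{1\}$, for which $H^\perp=N\Z\times\Z$. The classical products of the final array converge to $\mu$. Neither step has changed the second marginals of the bi-free products, so these converge to $(\nu')^{(2)}$. By Theorem \ref{known}(3) and (4), every limit point of the bi-free products is $\hm\times(\nu')^{(2)}=\nu$.
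\end{proof}

\begin{thm}\label{transfer}
\begin{enumerate}[\rm(1)]
\item Let $\mu\in\ID(\circledast)$. The set $\cB(\mu)$ is countable and compact. A set $Z$ is the set of limit points of $\{\nu_n\}$ for some array with $\mu_n\Rightarrow\mu$ if and only if $Z$ is a non-empty closed subset of $\cB(\mu)$. In particular, $\mu_n\Rightarrow\mu$ implies the convergence of $\nu_n$ for all arrays if and only if $\cB(\mu)$ is a singleton.
\item Let $\nu\in\ID(\bitimes)$. Then $\nu_n\Rightarrow\nu$ implies the convergence of $\mu_n$ for all arrays if and only if $\nu\in\Px$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\mathrm{dist}$ be a metric for weak convergence. Given any sequence of attained pairs $(\mu_n',\nu_n')$, there is one array with
\begin{equation}\label{diagonal}
\mathrm{dist}(\mu_n,\mu_n')+\mathrm{dist}(\nu_n,\nu_n')\to0.
\end{equation}
Indeed, take as the $n$-th row a sufficiently late row of an array attaining $(\mu_n',\nu_n')$, and append copies of $\delta_\one$ so that the lengths increase.

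(1) Countability follows from Corollary \ref{criterion}. By Proposition \ref{attained} and \eqref{diagonal}, the set $\cB(\mu)$ is closed, hence compact. If $\mu_n\Rightarrow\mu$, then the limit points of $\{\nu_n\}$ form a non-empty closed set, and Proposition \ref{attained} places this set in $\cB(\mu)$. Conversely, given $Z$, apply \eqref{diagonal} with $\mu_n'=\mu$ and with a sequence $\{\nu_n'\}\subset Z$ in which every element of $Z$ occurs infinitely often.

(2) Sufficiency is Theorem \ref{known}(2). Let $\nu\notin\Px$. It is enough to find two distinct laws $\mu$ with $\nu\in\cB(\mu)$, since we can then alternate between them in \eqref{diagonal}. We use the list in Theorem \ref{known}(4).

If $\nu=\hm\times\nu_\boxtimes^{(\gamma,a,\rho)}$, take $\mu=\hm_H\times\nu_\circledast^{(\gamma,a,\rho)}$ with $H=\T$ and with $H=\T_2$. These laws fall under (b) with $N=0$ and $N=2$, respectively. For both of them, $\mu\Pi_N^{-1}$ has the triplet $((1,\gamma),\mathrm{diag}(0,a),\delta_1\times\rho)$, so $\nu\in\cB(\mu)$. The case with the coordinates interchanged is the same.

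If $\nu=P_c$, take $\mu=\hm_H\circledast(\kappa_c\times\delta_1)$ with $H=\{(s,\bar s):s\in\T\}$ and with $H=\{\pm\one\}$. Both laws fall under (d) and have $\widehat\mu(1,1)=c$. They are distinct because their transforms at $(0,2)$ are $0$ and $1$.
\end{proof}

The last result is the optimal form of the transfer when only the marginal means of the limit are known.

\begin{cor}\label{means}
Let $r_1,r_2\in[0,1]$, and consider all arrays for which $\mu_n$ converges to a law $\mu$ with $|\widehat\mu(1,0)|=r_1$ and $|\widehat\mu(0,1)|=r_2$.
\begin{enumerate}[\rm(1)]
\item The sequence $\nu_n$ converges for all such arrays if and only if $r_1,r_2\notin(0,e^{-\pi/2}]$.
\item It has finitely many limit points for all such arrays if and only if $r_1,r_2\notin(0,e^{-2\pi}]$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{transfer}, we have to decide when $\cB(\mu)$ is a singleton, respectively finite, for all such $\mu\in\ID(\circledast)$.

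We first prove sufficiency. In case (a) of Definition \ref{Bdef}, it follows from \eqref{mean} and Theorem \ref{size}. In case (b), write $\mu\Pi_N^{-1}=\nu_\circledast^{(\bg,\bA,\rho)}$. By Theorem \ref{known}(1), the elements of $\cB(\mu)$ correspond bijectively to the marginals $(\rho')^{(2)}$ with $\rho'\in\cL(\rho)$. These marginals lie in $\cL(\rho^{(2)})$, and $\int q\,d\rho^{(2)}\le-\log r_2$. So Theorem \ref{size} applies with $d=1$. Case (c) is symmetric, and in case (d) there is nothing to prove.

For necessity, suppose that $r_2$ lies in the excluded interval. Let $\rho$ be $\frac\pi2\delta_i$ for (1) and $2\pi(1-\cos\theta)^{-1}\hm$ for (2). By \eqref{mean}, there is $a\ge0$ such that $\nu_\circledast^{(1,a,\rho)}$ has mean $r_2$. Let $\mu$ be the product measure with this law as second factor and with first factor $\nu_\circledast^{(1,-2\log r_1,0)}$ if $r_1>0$, or $\hm$ if $r_1=0$. Each $\rho'\in\cL(\rho)$ gives $\delta_1\times\rho'\in\cL(\delta_1\times\rho)$, and distinct $\rho'$ give distinct elements of $\cB(\mu)$. Example \ref{sharp} completes the proof.
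\end{proof}

\begin{remark}
Applied to arrays of the form $\delta_1\times\nu_{nk}$, the results of this section give the corresponding statements for the free convolution $\boxtimes$ on the circle. In particular, the hypothesis of L-uniqueness in \cite[Corollary 6.8]{HH} is necessary as well as sufficient, and Corollary \ref{circle} says exactly when it holds. The statements for the opposite convolution $\bitimes^{\mathrm{op}}$ of \cite{HW} follow by applying the map $(s_1,s_2)\mapsto(s_1,\bar s_2)$.
\end{remark}

\end{document}
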